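\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\XX{{\mathcal X}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Regular derivations and division algebras]
{Regular derivations and division algebras of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification} (2020).
Primary 16K20. Secondary 12J20, 16K50, 17B50.}

\begin{abstract}
\noindent
Let $D$ be a central division algebra of prime degree $\ell$ over a field $F$.
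Albert's problem asks whether $D$ must be cyclic. We prove that it is when $F$
is the function field of a curve over $k_0((t_1))\cdots((t_n))$, where $n$ is
arbitrary and $k_0$ is finite, algebraically closed, or perfect of
characteristic $\ell$. In particular, the answer is positive for curves over
all higher local fields of positive characteristic and for all primes. The
proof rests on a local theorem with no hypothesis on the residue field: if $F$
is a Henselian valued field of equal characteristic, then $D$ is cyclic unless
it is inertial with noncyclic residue algebra. In the critical case the residue
algebra is a purely inseparable field of degree $\ell^2$. We use a regular
derivation of that field to produce an approximate solution, and a
Kostant-type differential criterion to make it exact.
\end{abstract}
\maketitle

\section{\bf Introduction}
\subsection{}
Let $\ell$ be a prime and let $D$ be a central division algebra of degree
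$\ell$ over a field $F$. One calls $D$ {\it cyclic} if it contains a cyclic
extension of $F$ of degree $\ell$. Albert's problem of deciding whether this is
always so heads the list in \cite{ABGV}. The answer is positive for $\ell=2$,
for $\ell=3$ by a theorem of Wedderburn, and for $\ell=5$ by recent work of
Belmans and Van den Bergh \cite{BV}.

For $\ell\ge 7$ the answer is known only over special fields. Beyond local and
global fields, the main result is due to Saltman \cite{Sa07}: $D$ is cyclic if
$F$ is the function field of a $p$-adic curve and $\ell\ne p$. Brussel
\cite{Br} considered curves over an arbitrary complete discretely valued field,
still with $\ell$ different from the residue characteristic. He showed that $D$
becomes unramified over a cyclic extension of degree $\ell$, which gives
cyclicity when the relevant unramified Brauer groups vanish.

\subsection{}
Our main goal is to settle Albert's problem for curves over Laurent series
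fields in any number of variables. Let $F$ be the function field of a curve over
$$K=k_0((t_1))\cdots((t_n)).$$
We prove that $D$ is cyclic whenever $k_0$ is finite, algebraically closed, or
perfect of characteristic $\ell$; see Theorem~\ref{t3}. Nothing is assumed
about roots of unity, and the wild case $\ell=\chr F$ is included.

Suppose that $\ell=p=\chr F$ and $n\ge2$. Then $F$ has valuations whose residue
fields $\kappa$ satisfy $[\kappa:\kappa^p]\ge p^2$. The residue algebra of $D$
at such a valuation can be a purely inseparable field of degree $p^2$ over
$\kappa$. We call this the {\it fierce} case. It has no analogue over residue
fields that are perfect, local or global.

We deal with it by proving a result valid for every residue field. Over a
Henselian valued field of equal characteristic, a division algebra of prime
degree is cyclic unless it is inertial and its residue algebra is noncyclic; see
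Theorem~\ref{t1}. Thus Albert's problem over such a field reduces to the same
problem over its residue field. Wild algebras of prime degree over valued
fields were studied by Saltman \cite{Sa80} and Tignol \cite{Ti}. We claim no
novelty for the tame case of Theorem~\ref{t1}, nor for the defectless case with
ramification index $>1$.

\subsection{}
The use of a regular derivation in Proposition~\ref{p1} draws on Premet's paper
\cite{Pr} on derivations of truncated polynomial rings, and Lemma~\ref{l1}
resembles its differential criterion. There a derivation is controlled by the $p$-polynomial it
satisfies. The coefficients $\psi_i$ of that polynomial have independent
differentials exactly at the regular derivations, and at such a point the
common kernel of the differentials is the space of commutators with it. This
holds although the underlying Lie algebra is of Cartan type rather than
reductive.

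By a criterion of Albert, an algebra $D$ of degree $p$ in characteristic $p$ is
cyclic if and only if the invariants $\psi_i(x)=\Trd(x^i)/i$, $1\le i\le p-1$,
have a noncentral common zero. In the fierce case $D$ degenerates to a twisted
form of a truncated polynomial ring in two variables, and the reduced trace
degenerates to zero. After rescaling, however, the differentials
${\rm d}\psi_i$ remain independent, so approximate zeros lift to exact ones
(Lemma~\ref{l1}). To find an approximate zero we realise a hyperplane killed by
the rescaled trace as the image of a derivation $\partial$. The relation
$\partial^p=c\partial$ shows that $\partial$ is regular semisimple, and its
eigenvectors supply the zero (Proposition~\ref{p1}). No theorem of \cite{Pr} is
quoted.

\subsection{}
Theorem~\ref{t1} is proved in Section~3. In Section~4 we use the differentials
${\rm d}\psi_i$ again to show that any two cyclic presentations of an algebra
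over a higher local field are joined by a chain of elementary changes. This is
a chain lemma in the sense of Rost \cite{Ro}. In Section~5 it allows us to
adjust local cyclic splitting fields until they can be glued by the patching
method of Harbater, Hartmann and Krashen \cite{HH,HHK15}.

Several other devices are borrowed. The descent in Proposition~\ref{p1} is
modelled on \cite{Al38}, and the nested ball argument in Theorem~\ref{t2} is of
the kind found in \cite{Ku}. The passage from valuations to a model in
Lemma~\ref{l6} is in the spirit of \cite{HHKPS}. The mismatch of characters at
nodes, dealt with in Lemma~\ref{l5}, is related to the chilly loops of
\cite{Sa07}.

\section{\bf Notation and recollections}
\subsection{}\label{ss1}
Algebras of degree $2$ are cyclic, so we assume that $\ell$ is odd. For a field
$E$ put $X(E)=H^1(E,\Z/\ell)$. A character $\chi\in X(E)$ defines a Galois
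$\Z/\ell$-algebra $E_\chi$. For $a\in E^\times$ it also defines a cyclic class
$(\chi,a)\in\Br(E)$, which is bilinear in $\chi$ and $a$ and vanishes if and
only if $a$ is a norm from $E_\chi$. When a class $\alpha\in\Br(E)$ is
understood, we write
$$\Xi(E)=\{\chi\in X(E)\,|\,\,\alpha=(\chi,a)\text{ for some }a\in E^\times\}$$
and use the same notation for extensions of $E$. This is the set of all $\chi$
such that $E_\chi$ splits $\alpha$.

A division algebra $D$ of degree $\ell$ with class $\alpha$ is cyclic if and
only if $\Xi(E)\neq\emptyset$. By {\it Albert's criterion} this holds if and
only if $x^\ell\in E$ for some $x\in D\setminus E$; see \cite{Al39} or
\cite[Proposition~0.1]{Sa07}.

We call $\chi,\chi'\in\Xi(E)$ {\it adjacent} if $(\chi,a)=(\chi',a)=\alpha$ for
some $a$. We call them {\it linked} if they are joined by a finite sequence of
adjacent characters. If $\alpha=0$, then any two characters are adjacent.

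Suppose $\ell=p=\chr E$. Let $[b]\in X(E)$ be the character of the equation
$T^p-T=b$, and put $[b,a)=([b],a)$. This is the class of the algebra generated
by $u$ and $v$ subject to
$$u^p-u=b,\qquad v^p=a,\qquad vuv^{-1}=u+1.$$
We have $\Nrd u=b$, and $[b,b)=0$ for $b\ne0$. The solutions $u'$ of
$vu'v^{-1}=u'+1$ are the elements $u'=u+\sum_{j=0}^{p-1}c_jv^j$ with
$c_j\in E$. Jacobson's formula gives
\begin{equation}\label{e1}
u'^p-u'=b+(c_0^p-c_0)+\textstyle\sum_{j=1}^{p-1}c_j^pa^j.
\end{equation}
In a central simple algebra of degree $p$, any two elements with minimal
polynomial $T^p-a$ are conjugate. Hence the right-hand side of (\ref{e1}) runs
over all $b'$ with $[b',a)=[b,a)$.

\subsection{}\label{ss2}
Valuations, of any rank, are written multiplicatively, and $x\approx y$ means
that $|x-y|<|y|$. Let $K$ be a Henselian field with residue field $\kappa$ and
let $D$ be a central division algebra of degree $\ell$ over $K$. We recall some
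standard facts; see \cite{JW,TW}.

The valuation extends to $D$ by $|x|^\ell=|\Nrd x|$. Let $\bar D$ be the residue
algebra, and put $e=[\,|D^\times|:|K^\times|\,]$ and $f=[\bar D:\kappa]$. By
Draxl's version of Ostrowski's theorem \cite{Dr}, $\ell^2/ef$ is a power of the
characteristic exponent of $\kappa$. Every element of $\bar D$ has degree $1$ or
$\ell$ over $\kappa$.

One says that $D$ is {\it inertial} if $\bar D$ is central of degree $\ell$ over
$\kappa$. Equivalently, $D$ has an Azumaya order over the valuation ring. In
this case the unramified lift of a cyclic maximal subfield of $\bar D$ splits
$D$. So an inertial algebra with cyclic residue algebra is cyclic.

If $K$ has rank one, then completion changes neither the absolute Galois group
nor the index and residue algebra of a division algebra. Applying this to $K$
and its cyclic extensions, we see that $D$ is cyclic if and only if its
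completion is.

\subsection{}\label{ss3}
A field will be called {\it $r$-local} if it is isomorphic to
$k_0((t_1))\cdots((t_r))$, where $k_0$ is finite, algebraically closed, or
perfect of characteristic $\ell$. In all three cases $\Br(k_0)$ has no
$\ell$-torsion. By Cohen's structure theorem, finite extensions of $r$-local
fields are $r$-local.

With its valuation of rank $r$, an $r$-local field $K$ is a Hahn series field
and hence is spherically complete. Therefore its finite extensions are
defectless. Moreover, every affine subspace of a finite dimensional valued
$K$-space contains a vector of least absolute value.

\section{\bf Regular derivations and Henselian fields}
\subsection{}
We begin with the statement about residue fields that is needed in the fierce
case.

\begin{prop}\label{p1}
Let $E/\kappa$ be a field extension of degree $p^2$ in characteristic $p$ with
$E^p\subseteq\kappa$. Let $\varphi\colon E\to\kappa$ be a linear function with
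$\varphi(1)=0$. Then $\varphi$ vanishes on an intermediate field of degree $p$
over $\kappa$.
\end{prop}
\begin{proof}
(a) Pick an intermediate field $M$ of degree $p$. We may assume that
$\varphi_{|M}\ne0$, so that the form $\varphi(mm')$ on $M$ is nondegenerate.
Then there is a unique $M$-linear map $\pi\colon E\to M$ with
$\varphi(my)=\varphi(m\pi(y))$ for all $m\in M$ and $y\in E$. Clearly,
$\pi(1)=1$ and $\varphi(\ker\pi)=0$.

Write $E=M(y)$. The image of ${\rm d}/{\rm d}y$ is an $M$-hyperplane of $E$, and
$E^\times$ permutes such hyperplanes transitively. So $\ker\pi=\partial(E)$ for
some $M$-derivation $\partial\neq0$ of $E$. The $M$-derivations of $E$ form the
line $E\partial$, whence $\partial^p=c\partial$ for some $c\in E$. As
$\partial^p$ commutes with $\partial$, we have $c\in\ker\partial=M$.

If $c=0$, then $\partial$ is a single nilpotent Jordan block over $M$. This
forces $1\in\partial(E)$, contrary to $\pi(1)=1$. So $c\ne0$. The derivation
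$c\partial$ has the same image as $\partial$ and satisfies
$(c\partial)^p=c^p\cdot c\partial$. Thus we may assume that
$c\in\kappa^\times$.

\smallskip\noindent
(b) Let $\kappa'=\kappa(\gamma)$, where $\gamma^{p-1}=c$, and put
$\Delta=\Gal(\kappa'/\kappa)$. Then $\sigma(\gamma)=\rho(\sigma)\gamma$ for an
injective homomorphism $\rho\colon\Delta\to\F_p^\times$. Extend $\varphi$ and
$\partial$ linearly to the field $E'=E\otimes_\kappa\kappa'$. There $\partial$
is nonzero and diagonalisable, with eigenvalues in $\F_p\gamma$. Taking a power
of an eigenvector, we find $w_0\ne0$ with $\partial w_0=\gamma w_0$.

Choose integers $n_\sigma$ with $n_\sigma|\Delta|\rho(\sigma)\equiv1\pmod p$
and set $w=\prod_\sigma\sigma(w_0)^{n_\sigma}$. Then $\partial w=\gamma w$, so
$\kappa'(w)$ has degree $p$ over $\kappa'$. Since $E'^p\subseteq\kappa'$, we
also have $\sigma(w)\in\kappa'w^{\rho(\sigma)}$ for all $\sigma\in\Delta$. By
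Galois descent, $\kappa'(w)=N\otimes_\kappa\kappa'$ for a subfield $N\subset E$
of degree $p$ over $\kappa$. The elements $w,\ldots,w^{p-1}$ lie in
$\partial(E')\subseteq\ker\varphi$, and $\varphi(1)=0$. Hence $\varphi(N)=0$.
\end{proof}

\subsection{}
In this subsection $K$ is a field of characteristic $p$, complete for a real
valuation, and $D$ is a central division algebra of degree $p$ over $K$. Put
$$\tau=\sup_{y\ne0}\,|\Trd y|/|y|,\qquad\quad
\psi_i(y)=\Trd(y^i)/i\quad(1\le i\le p-1).$$
Then $0<\tau\le1$ and $({\rm d}\psi_i)_x(z)=\Trd(x^{i-1}z)$. Given
$0<\delta\le1$, we call $x\in D^\times$ {\it $\delta$-regular} if
$$\big|\textstyle\sum_{i=0}^{p-1}c_ix^i\big|\ \ge\ \delta\max_i|c_ix^i|
\qquad(\forall\,c_0,\ldots,c_{p-1}\in K).$$
At such an element the ${\rm d}\psi_i$ are independent in a quantitative sense,
and this leads to the following criterion.

\begin{lemma}\label{l1}
Suppose that $x$ is $\delta$-regular and that
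$|\psi_i(x)|\le\epsilon\tau|x|^i$ for $1\le i\le p-1$, where
$\epsilon<\delta^2$. Then $D$ is cyclic.
\end{lemma}
\begin{proof}
Choose $\theta>\delta^{-1}$ with $\epsilon\theta^2<1$. The linear function on
$K(x)$ which extracts the coefficient of $x^{i-1}$ has norm at most
$\delta^{-1}|x|^{1-i}$. By the Hahn--Banach theorem it extends to a linear
function on $D$ of norm at most $\theta|x|^{1-i}$. Every linear function on $D$
has the form $y\mapsto\Trd(yz)$. Its norm is $\tau|z|$, because the valuation is
multiplicative. So there are $z_1,\ldots,z_{p-1}\in D$ with
$$({\rm d}\psi_j)_x(z_i)=\delta_{ij},\qquad\quad
|z_i|\le\theta\tau^{-1}|x|^{1-i}.$$

For $c\in K^{p-1}$ put $\|c\|=\max_i|c_i|/(\tau|x|^i)$ and $z(c)=\sum c_iz_i$.
Then $|z(c)|\le\theta\|c\||x|$. With $\psi=(\psi_1,\ldots,\psi_{p-1})$ we have
$$\psi(x+z(c))=\psi(x)+c+R(c),$$
where $jR_j(c)$ is the reduced trace of a sum of words of length $j$ in $x$ and
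$z(c)$, each containing $z(c)$ at least twice. On the ball $\|c\|\le\epsilon$
we have $|z(c)|<|x|$, and so
$\|R(c)-R(c')\|\le\epsilon\theta^2\|c-c'\|$.

Thus $c\mapsto-\psi(x)-R(c)$ is a contraction of this ball. Its fixed point
gives $y\in D$ with $\psi(y)=0$ and $|y-x|\le\theta\epsilon|x|<\delta|x|$. As
$x$ is $\delta$-regular, $y\notin K$. Newton's identities show that $y^p\in K$,
and Albert's criterion applies.
\end{proof}

\begin{lemma}\label{l2}
For every $\delta<1$, each maximal subfield $L$ of $D$ contains a
$\delta$-regular element.
\end{lemma}
\begin{proof}
Put $\eta=\delta^{1/(p-1)}$. Subtracting a suitable scalar from an element of
$L\setminus K$, we find $x\in L\setminus K$ with $|x-c|\ge\eta|x|$ for all
$c\in K$.

Let $\beta$ be algebraic of degree $m<p$ over $K$. The normal closure of
$K(\beta)$ is Galois of degree prime to $p$, hence linearly disjoint from $L$.
So the conjugates of $\beta$ over $K$ are conjugate over $L$, and they all lie
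at the same distance from $x$. Averaging them gives
$|x-\beta|\ge|x-{\rm Tr}(\beta)/m|\ge\eta|x|$. Therefore
$|x-\beta|\ge\eta\max(|x|,|\beta|)$.

Now factor a polynomial $\sum c_iT^i$ of degree $<p$ into linear factors. The
multiplicativity of the Gauss norm yields
$|\sum c_ix^i|\ge\eta^{p-1}\max|c_ix^i|$.
\end{proof}

\subsection{}
We can now prove the local theorem.

\begin{theorem}\label{t1}
Let $K$ be a Henselian valued field, of any rank, whose residue field $\kappa$
has the same characteristic as $K$. Let $D$ be a central division algebra of
prime degree $\ell$ over $K$. If $D$ is not cyclic, then $D$ is inertial and
$\bar D$ is not cyclic.
\end{theorem}
\begin{proof}
By Subsection~\ref{ss2} it suffices to show that $D$ is cyclic or inertial.

\smallskip\noindent
(a) Suppose $\ell\ne\chr K$, so that $ef=\ell^2$. If $e>1$, then $D$ has a
tamely and totally ramified maximal subfield. It is generated by an $\ell$th
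root of an element of $K$, so $D$ is cyclic. If $e=1$, then $\bar D$ is either
central or a field. In the latter case it would be separable and so would
contain an element of degree $\ell^2$, which is impossible. Hence $D$ is
inertial.

From now on $\ell=p=\chr K$. In parts (b) and (c) we assume that the valuation
has rank one. We may then take $K$ to be complete.

\smallskip\noindent
(b) Suppose $ef<p^2$, so that $ef\in\{1,p\}$. Then $D$ has a maximal subfield
$L=K(x_0)$ with the same value group and residue field as $D$. Choose $y\in D$
not commuting with $x_0$, and then $g\in L$ with $g\approx[x_0,y]$. Replacing
$y$ by $g^{-1}y$, we get $[x_0,y]=1+h$ with $|h|<1$. For $m\in L$ the element
$m(1+h)=[x_0,my]$ is a commutator. Hence
$$|\Trd m|=|\Trd(mh)|\le|h|\,\tau\,|m|\qquad(\forall\,m\in L).$$
Choose $\delta<1$ with $\delta^2>|h|$. Lemmas~\ref{l2} and~\ref{l1} now show
that $D$ is cyclic.

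\smallskip\noindent
(c) Suppose $ef=p^2$ and $D$ is not inertial. An element $x$ is $1$-regular if
$|x|\notin|K^\times|$, and also if $|x|=1$ and $\bar x\notin\kappa$. By
Lemma~\ref{l1} it is enough to find such an $x$ with
\begin{equation}\label{e2}
|\Trd x^i|<\tau|x|^i\qquad(1\le i\le p-1).
\end{equation}
Note that the $i$th inequality holds automatically if
$\tau|x|^i\notin|K^\times|$.

Let $e>1$. If $\tau\in|K^\times|$, take any $x$ with $|x|\notin|K^\times|$. If
$\tau\notin|K^\times|$ and $f>1$, take a unit $x$ with $\bar x\notin\kappa$. If
$\tau\notin|K^\times|$ and $f=1$, then
$|D^\times|/|K^\times|\cong(\Z/p)^2$, and we take $x$ with
$|x|\notin\tau^\Z|K^\times|$. In each case (\ref{e2}) holds.

Let $e=1$. Then $\bar D$ is a field of degree $p^2$ over $\kappa$ with no
primitive element, and therefore $\bar D^p\subseteq\kappa$. A basis of $\bar D$
lifts to an orthogonal basis of $D$, so $\tau=|c|$ for some $c\in K^\times$.
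The function $c^{-1}\Trd$ induces a linear function
$\varphi\colon\bar D\to\kappa$, and $\varphi(1)=0$ because $\Trd(1)=0$. By
Proposition~\ref{p1} there is $\bar x\in\bar D\setminus\kappa$ with
$\varphi(\bar x^i)=0$ for all $i$. Any lift of $\bar x$ satisfies (\ref{e2}).

\smallskip\noindent
(d) Suppose the valuation has finite rank and $D$ is not cyclic. By (b) and (c),
$D$ is inertial for the coarsening of rank one. The corresponding residue
algebra is not cyclic, and its centre is Henselian of smaller rank. By induction
that algebra is inertial. Hence so is $D$.

In general, $D$ descends to an algebra $D_0$ over the Henselisation of a
finitely generated subfield of $K$, and there the rank is finite. If $D_0$ is
cyclic or has an Azumaya order, then the same is true of $D$.
\end{proof}

\begin{corollary}\label{c1}
If all division algebras of degree $\ell$ over a field $\kappa$ are cyclic, then
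so are those over $\kappa((t))$. In particular, every division algebra of degree
$\ell$ over an algebraic extension of an $r$-local field is cyclic.
\end{corollary}
\begin{proof}
The first claim is a special case of Theorem~\ref{t1}. For the second, descend
the algebra to a finite extension of the $r$-local field and use induction on
$r$.
\end{proof}

\section{\bf A chain lemma over higher local fields}
\subsection{}\label{ss41}
Let $K$ be an $r$-local field with its valuation of rank $r$ and residue field
$k_0$. In this subsection $\ell=p=\chr K$, and $\alpha$ is the class of a
division algebra $D$ of degree $p$ over $K$.

For $y\in K^\times$ let $\nu(y)$ be the class of $|y|$ in the $\F_p$-space
$|K^\times|/|K^\times|^p$, which we write additively. Since $k_0$ is perfect,
$\nu(y)=\nu(y')$ implies that $y\approx c^py'$ for some $c\in K$. We shall use
the following elementary facts.
\begin{itemize}
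\item If $|b|<1$ then $[b]=0$.
\item If $|b|=1$ then $[b]$ is unramified. If moreover $[b]\ne0$, the norms from
$K_{[b]}$ are precisely the elements $y$ with $\nu(y)=0$.
\item If $|b|>1$ and $\nu(b)\ne0$, then $K_{[b]}$ is totally ramified and $\nu$
maps its norm group onto $\F_p\nu(b)$. In this case every representative of
$[b]$ has absolute value at least $|b|$.
\end{itemize}

Call $(b,a)$ a {\it normal pair} if $[b,a)=\alpha$ and one of the following
holds: either $|b|=1$, or $|b|>1$ and $\nu(a),\nu(b)$ are linearly independent.
In both cases $\nu(a)\ne0$. In the first case $\bar D$ is the residue field of
$K_{[b]}$, and in the second case $\bar D=k_0$. So all normal pairs are of the
same kind.

We claim that
\begin{equation}\label{e3}
\text{if }[b_0,a)=\alpha\text{ and }\nu(a)\ne0,\text{ then }(b,a)
\text{ is normal for some }b.
\end{equation}
Indeed, choose $u'$ of least absolute value in the affine space $u+K(v)$ of
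Subsection~\ref{ss1}, and put $b=\Nrd u'$. Then $|b|$ is minimal subject to
$[b,a)=\alpha$, and $|b|\ge1$ since $\alpha\neq0$. If $|b|>1$ and
$\nu(b)\in\F_p\nu(a)$, then $b\approx c^pa^j$ for some $c\in K$ and
$0\le j\le p-1$. By (\ref{e1}) we could then decrease $|b|$, which is
impossible.

\begin{lemma}\label{l3}
Let $(b,a)$ and $(b^\sharp,a^\sharp)$ be normal pairs with $|b|>1$. Then the
following hold:
\begin{itemize}
\item[(i)] $b^\sharp\approx jb$ for some $j\in\F_p^\times$.
\item[(ii)] If $b^\sharp\approx b$ and $[b^\sharp]\ne[b]$, then
$[b^\sharp]-[b]=[\varepsilon]$ for some $\varepsilon$ with
$1<|\varepsilon|<|b|$ and $\nu(\varepsilon)=i\nu(b)+j\nu(a)$, where
$i,j\in\F_p$ and $j\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u,v\in D$ be the generators attached to $(b,a)$. The absolute values of the
$u^iv^j$ with $0\le i,j\le p-1$ lie in distinct cosets of $|K^\times|$. These
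elements have reduced trace zero, except that $\Trd u^{p-1}=-1$. Put
$\tau=|u|^{1-p}<1$. Then for all $y\in D^\times$ we have
\begin{equation}\label{e4}
|\Trd y|\le\tau|y|,\quad\text{with equality if and only if }\
|y|\in|u|^{-1}|K^\times|.
\end{equation}
Let $u^\sharp\in D$ be the generator attached to $b^\sharp$. Since $\tau$
depends only on $D$, we get $|u^\sharp|=|u|$. As $\bar D=k_0$, it follows that
$u^\sharp\approx cu$ for a unit $c\in K$. Comparing the traces of the $(p-1)$st
powers gives $c^{p-1}\approx1$. So $u^\sharp\approx ju$ with $j\in\F_p^\times$,
and taking reduced norms proves (i).

In the situation of (ii) we have $u^\sharp\approx u$. Adding a scalar to
$u^\sharp$ does not change $[b^\sharp]$. So we may assume that $z=u^\sharp-u$
has the least absolute value in $z+K$. Then $0<|z|<|u|$ and
$|z|\notin|K^\times|$.

The minimal polynomials of $u$ and $u^\sharp$ differ only in the constant term.
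Hence $\psi_i(u+z)=\psi_i(u)$ for $1\le i\le p-1$, where
$\psi_i(y)=\Trd(y^i)/i$ as before. Expanding in $z$, we obtain
$$|({\rm d}\psi_i)_u(z)|=|\Trd(u^{i-1}z)|\le\tau|u|^{i-2}|z|^2<\tau|u^{i-1}z|.$$
By (\ref{e4}) this means that $|z|\notin|u|^{-i}|K^\times|$ for
$1\le i\le p-1$. Consequently $|z|\in|u|^i|v|^j|K^\times|$ for some $i$ and some
$j\not\equiv0\pmod p$.

Write $\Nrd(1+y)=1+s_1(y)+\cdots+s_{p-1}(y)+\Nrd y$, where $s_m$ is homogeneous
of degree $m$. Newton's identities and (\ref{e4}) give $|s_m(y)|\le\tau|y|^m$.
Put $\varepsilon=b^\sharp-b=b\big(\Nrd(1+u^{-1}z)-1\big)$. Then
$$|\varepsilon-\Nrd z|\le|b|\,\tau\,|u^{-1}z|=|z|.$$
If $|z|<1$ then $[\varepsilon]=0$, contrary to our assumption. So $|z|>1$ and
$|\varepsilon|=|z|^p$, which proves (ii).
\end{proof}

\subsection{}
We now allow $\ell$ to be arbitrary again.

\begin{theorem}\label{t2}
Let $K$ be an $r$-local field and let $\alpha\in\Br(K)$ have index dividing
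$\ell$. Suppose that $\ell=\chr K$ or that $K$ contains a primitive $\ell$th
root of unity. Then any two elements of $\Xi(K)$ are linked.
\end{theorem}
\begin{proof}
We may assume that $\alpha\ne0$.

\smallskip\noindent
(a) Suppose $\ell\ne\chr K$, and put $V=K^\times/K^{\times\ell}$. The symbol
induces an isomorphism from $\wedge^2V$ onto the $\ell$-torsion of $\Br(K)$.
Indeed, both groups vanish for $r=0$, and Witt's description of the Brauer group
of a Laurent series field gives the induction step. So any two presentations of
$\alpha$ as a symbol are bases of one plane in $V$, and they differ by an
element of ${\rm SL}_2(\F_\ell)$. This group is generated by elementary
matrices, each of which changes only one slot. The theorem follows in this case.

\smallskip\noindent
(b) From now on $\ell=p=\chr K$. Let $(b,a)$ and $(b^\sharp,a^\sharp)$ be normal
pairs with $|b|>1$ and $b^\sharp\approx b$. We claim that $[b]$ and $[b^\sharp]$
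are linked and that $\nu(a^\sharp)\in\nu(a)+\F_p\nu(b)$.

Put $M=p(p-1)$. For $1\le m\le M$ let $j_m\in\{1,\ldots,p-1\}$ be congruent to
$m$ modulo $p-1$. For $c\in K^M$ set
$$\|c\|=\max_m\,|c_m|^p\,|ab^m|^{j_m},$$
and let $\Omega=\{c\in K^M\,|\,\,\|c\|<|b|\}$. Given $c\in\Omega$, define
$a_0=a$, $b_0=b$ and
$$a_m=a_{m-1}b_{m-1},\qquad b_m=b_{m-1}+c_m^p\,a_m^{j_m}\qquad(1\le m\le M).$$
By induction, $b_m\approx b$ and $|a_m|=|ab^m|$. By Subsection~\ref{ss1} we also
have $[b_{m-1},a_{m-1})=[b_{m-1},a_m)=[b_m,a_m)$. So every $(b_m,a_m)$ is
normal, and $[b_m]$ is linked to $[b]$. Write $B(c)=b_M$.

Let $c'\ne c$ be another point of $\Omega$, giving elements $a_m'$ and $b_m'$.
Put $\rho=\|c'-c\|$, so that $\rho<|b|$. If $|b_i'-b_i|\le\rho$ for all $i<m$,
then $|a_m'/a_m-1|\le\rho/|b|$. Therefore
$$\big|(c_m')^p\big((a_m')^{j_m}-a_m^{j_m}\big)\big|\le\|c'\|\,\rho/|b|<\rho,$$
and in particular $|b_m'-b_m|\le\rho$. By induction on $m$ this yields
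\begin{equation}\label{e5}
\big|B(c')-B(c)-\textstyle\sum_m(c_m'-c_m)^p\,a_m^{j_m}\big|<\|c'-c\|.
\end{equation}

Suppose that $[B(c)]\ne[b^\sharp]$ for all $c\in\Omega$. Given $c$,
Lemma~\ref{l3}(ii) provides a representative $\varepsilon$ of
$[b^\sharp]-[B(c)]$ with $1<|\varepsilon|<|b|$ and
$\nu(\varepsilon)=i\nu(b)+j\nu(a)$, where $j\ne0$. Put $\mu(c)=|\varepsilon|$.
This is the least absolute value of a representative of that character.

By the Chinese remainder theorem there is an $m$ with $j_m\equiv j$ and
$mj\equiv i\pmod p$. Then $\varepsilon\approx d^pa_m^{j_m}$ for some $d\in K$.
Let $c^+\in\Omega$ be obtained from $c$ by adding $d$ to $c_m$. By (\ref{e5}),
$$\|c^+-c\|=\mu(c),\qquad\quad\mu(c^+)<\mu(c).$$

Now consider the balls $\Omega_c=\{c'\,|\,\,\|c'-c\|\le\mu(c)\}\subset\Omega$.
If $c'\in\Omega_c$, then (\ref{e5}) gives $\mu(c')\le\mu(c)$, and hence
$\Omega_{c'}\subseteq\Omega_c$. Moreover $\Omega_{c^+}\subsetneq\Omega_c$,
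because $c\notin\Omega_{c^+}$. Take a maximal chain of such balls. As $K$ is
spherically complete, its members have a common point $c$. But then
$\Omega_{c^+}$ is properly contained in all of them, a contradiction.

So $[b^\sharp]=[b_M]$ for some $c$. Then $a^\sharp/a_M$ is a norm from
$K_{[b_M]}$, and the claim follows.

\smallskip\noindent
(c) Let $(b,a)$ and $(b^\sharp,a^\sharp)$ be any two normal pairs. We claim that
for some $j\in\F_p^\times$
\begin{equation}\label{e6}
[b^\sharp]\text{ is linked to }j[b]\quad\text{ and }\quad
j\nu(a^\sharp)\in\nu(a)+\F_p\nu(b).
\end{equation}
If $|b|=1$, then $K_{[b]}$ and $K_{[b^\sharp]}$ both coincide with the
unramified lift of $\bar D$. So $[b^\sharp]=j[b]$ for some $j$, and
$(a^\sharp)^j/a$ is a norm from that field. If $|b|>1$, take $j$ as in
Lemma~\ref{l3}(i) and apply (b) to the normal pair $(jb,a^{j'})$, where
$jj'\equiv1\pmod p$.

\smallskip\noindent
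(d) Every $\chi\in\Xi(K)$ satisfies $(\chi,a)=\alpha$ for some $a$ with
$\nu(a)\ne0$. This is automatic if $\chi$ is unramified. Otherwise $K_\chi$ is
totally ramified, and we can multiply $a$ by a suitable norm. By (\ref{e3}),
$\chi$ is adjacent to $[b]$ for some normal pair $(b,a)$. In view of (\ref{e6}),
it remains to link $[b]$ to all its nonzero multiples.

Choose $c\in K$ with $|c^pa|>|b|$ and put $b'=b+c^pa$. Then $[b',a)=\alpha$ and
$\nu(b')=\nu(a)$. For $1\le m\le p-1$ put $a''=a(b')^{m-1}$, so that
$[b',a'')=\alpha$ and $\nu(a'')=m\nu(a)$. By (\ref{e3}) there is a normal pair
$(b'',a'')$. The characters $[b]$, $[b']$ and $[b'']$ are linked. By
(\ref{e6}), $[b'']$ is linked to $j[b]$ for some $j$ with
$jm\,\nu(a)\in\nu(a)+\F_p\nu(b)$. This forces $jm=1$ in $\F_p$. As $m$ is
arbitrary, we are done.
\end{proof}

\section{\bf Curves over higher local fields}
\subsection{}
The point of Theorem~\ref{t2} is that chains can be approximated over dense
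subfields.

\begin{lemma}\label{l4}
Let $K_1,\ldots,K_s$ be the completions of a field $E$ at inequivalent discrete
valuations of equal characteristic. Let $\alpha\in\Br(E)$ and $\chi\in\Xi(E)$.
Suppose that $\chi_i\in\Xi(K_i)$ is linked to $\chi_{|K_i}$ for each $i$. Then
some element of $\Xi(E)$ restricts to $\chi_i$ for all $i$.
\end{lemma}
\begin{proof}
Repeating characters if necessary, we can make the $s$ chains equally long. So
it suffices to treat the case where $(\chi,a_i)=(\chi_i,a_i)=\alpha$ over $K_i$
for some $a_i\in K_i^\times$.

Write $\alpha=(\chi,a)$ over $E$. Then $a_i/a$ is a norm from
$E_\chi\otimes K_i$. By weak approximation in $E_\chi$, we may multiply $a$ by a
norm so that it becomes arbitrarily close to each $a_i$. Norm groups of \'etale
algebras over $K_i$ are open. Hence we may assume that $(\chi_i,a)=\alpha$ over
$K_i$.

Put $\xi_i=\chi_i-\chi_{|K_i}$, so that $(\xi_i,a)=0$. It is enough to find
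$\xi\in X(E)$ which restricts to each $\xi_i$ and satisfies $(\xi,a)=0$, since
then $\chi+\xi$ is as required.

If $\ell=p=\chr E$, then (\ref{e1}) shows that
$\xi_i=[\sum_{j=1}^{p-1}c_{ij}^pa^j]$ with $c_{ij}\in K_i$. Take
$\xi=[\sum_{j=1}^{p-1}c_j^pa^j]$, where $c_j\in E$ is close to all the $c_{ij}$.

Otherwise let $E'=E(\mu_\ell)$. Over each completion $K'$ of $E'$ above $K_i$,
the character $\xi_i$ is the Kummer character of a norm from
$K'[T]/(T^\ell-a)$. Approximate all these norms by a single norm from
$E'[T]/(T^\ell-a)$, and let $\xi'\in X(E')$ be its Kummer character. Then
$\xi=m\cor_{E'/E}(\xi')$ will do, where $m[E':E]\equiv1\pmod\ell$.
\end{proof}

\subsection{}\label{ss52}
Let $K=k((t))$, where $k$ is $(n-1)$-local. Let $F$ be the function field of a
curve over $K$, and let $\alpha\in\Br(F)$ be the class of a division algebra $D$
of degree $\ell$. By a {\it model} we mean a regular projective
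$k[[t]]$-curve $\XX$ with function field $F$ whose reduced closed fibre $Y$ has
regular components and normal crossings. Models exist \cite{Li}, and blowing up
a closed point of a model gives another one.

For a closed point $P\in Y$ we have $\widehat\OO_{\XX,P}\cong k(P)[[x,y]]$,
where $Y$ is given locally by $x=0$ or by $xy=0$. Put
$F_P=\Frac\widehat\OO_{\XX,P}$. Each of the one or two branches $\wp$ of $Y$ at
$P$ defines a discrete valuation on $F_P$. The completion $F_\wp$ is isomorphic
to $k(P)((y))((x))$, so it is $(n+1)$-local.

Let $U$ be a nonempty affine open subset of a component of $Y$ which meets no
other component. Let $F_U$ be the fraction field of the $t$-adic completion of
the ring of elements of $F$ regular along $U$. Then $F_U\subset F_P$ for
$P\in U$, and $F_U\subset F_\wp$ for every branch $\wp$ of that component. We
need two known results.

\begin{itemize}
\item[(P1)] As $U$ shrinks, the union of the $F_U$ is a Henselian discretely
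valued field whose residue field is the function field of the component
\cite[\S3.2]{HHK14}.
\item[(P2)] Choose one such $U$ on each component, and let $\mathcal P$ be the
finite complement of their union in $Y$. Consider systems of finite dimensional
vector spaces over the fields $F_U$ and $F_P$, $P\in\mathcal P$, together with
isomorphisms over the fields $F_\wp$. Base change is a tensor equivalence from
finite dimensional $F$-spaces to such systems. In particular, it applies to
$\Z/\ell$-torsors and to modules over a finite dimensional $F$-algebra; see
\cite[Theorem~6.4]{HH} and \cite[\S\S2--3]{HHK15}.
\end{itemize}

We call a character {\it constant} if it is induced from a finite subfield.
Suppose that $\ell\ne\chr F$, and let $E$ be a Henselian field whose residue
field is algebraic over $k$, or an $r$-local extension of $k$. If $E$ has no
primitive $\ell$th root of unity, then all elements of $X(E)$ are constant.
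Indeed, the last residue field $k_0$ of $k$ must then be finite, and a tamely
ramified cyclic extension of degree $\ell$ requires such a root of unity.

Say that a closed point $P$ is {\it good} if the following two conditions hold:
\begin{itemize}
\item[(G1)] $\Xi(F_P)\ne\emptyset$.
\item[(G2)] If $P$ lies on two components, $\ell\ne\chr F$, and $F_P$ has no
primitive $\ell$th root of unity, then $\Xi(F_P)$ contains a constant character.
\end{itemize}

\begin{lemma}\label{l5}
If $P$ is good, then the map $\Xi(F_P)\to\prod_\wp\Xi(F_\wp)$ is surjective,
where $\wp$ runs over the branches at $P$.
\end{lemma}
\begin{proof}
If $\ell=\chr F$ or $\mu_\ell\subset F_P$, this follows from Theorem~\ref{t2}
and Lemma~\ref{l4}. Otherwise let $\F$ be the largest finite subfield of $F_P$
and let $\chi_0$ generate $X(\F)$. Then $\F$ is also the largest finite subfield
of each $F_\wp$, and $X(F_\wp)=\F_\ell\chi_0$.

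Suppose that $\alpha$ is nonzero on at most one branch. A nonzero multiple of a
given element of $\Xi(F_P)$ takes the prescribed value on such a branch. On a
branch where $\alpha$ vanishes, all characters are adjacent. So
Lemma~\ref{l4} applies.

Now suppose that $\alpha$ is nonzero on both branches $x=0$ and $y=0$. The
prescribed characters are then $j_1\chi_0$ and $j_2\chi_0$ with $j_1j_2\neq0$.
By (G2) we have $\alpha=(\chi_0,g)$ over $F_P$ for some $g$. Put
$z=g\,(x/y)^{N\ell}$, with $N$ so large that $z$ has a zero along $x=0$ and a
pole along $y=0$. Then $\alpha=(\chi_0,z)$.

By the Grunwald--Wang theorem, the global field $\F(z)$ has a character $\xi$
whose restrictions at $z=0$ and $z=\infty$ are $j_1\chi_0$ and $j_2\chi_0$. The
class $(\chi_0,z)\in\Br(\F(z))$ has nonzero invariants only at these two places.
So it is split by $\F(z)_\xi$. The restriction of $\xi$ to $F_P$ is therefore
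the required character.
\end{proof}

\begin{lemma}\label{l6}
Suppose that all division algebras of degree $\ell$ over function fields of
curves over $k$ are cyclic. Then every component of the closed fibre of every
model has an open subset $U$ as above with $\Xi(F_U)\ne\emptyset$. Moreover,
there is a model all of whose closed points are good.
\end{lemma}
\begin{proof}
The first statement follows from (P1) and Theorem~\ref{t1}. It implies that any
model has only finitely many points which are not good. Blow up all of them, and
repeat. If this process never stops, then K\"onig's lemma gives an infinite
sequence $P_0,P_1,\ldots$ of points which are not good, each lying on the
exceptional curve of its predecessor.

The union of their local rings $\OO_i$ is a valuation ring of $F$
\cite[Lemma~12]{Ab}. Its residue field is algebraic over $k$. Let $H$ be the
corresponding Henselisation of $F$. It is the direct limit of the fields
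$H_i=\Frac\OO_i^h$, and $H_i\subset F_{P_i}$.

By Theorem~\ref{t1} and Corollary~\ref{c1}, we have $\alpha=(\chi,a)$ over $H$
for some $\chi$ and $a$. If $\ell\ne\chr F$, then either $H$ contains a
primitive $\ell$th root of unity or $\chi$ is constant. All these data descend
to $H_i$ for large $i$. But then $P_i$ is good, a contradiction.
\end{proof}

\subsection{}
We are ready for the main result.

\begin{theorem}\label{t3}
Let $\ell$ be a prime and $n\ge0$. Let $k_0$ be a field which is finite,
algebraically closed, or perfect of characteristic $\ell$. If $F$ is the
function field of a curve over $k_0((t_1))\cdots((t_n))$, then every central
division algebra $D$ of degree $\ell$ over $F$ is cyclic.
\end{theorem}
\begin{proof}
(a) Let $n=0$. If $k_0$ is algebraically closed, then $\Br(F)=0$ by Tsen's
theorem. If $k_0$ is finite, then $F$ is a global field and $D$ is cyclic. If
$k_0$ is perfect of characteristic $\ell$, then $F^{1/\ell}$ has degree $\ell$
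over $F$ and splits $D$. So it embeds in $D$, and Albert's criterion applies.

\smallskip\noindent
(b) Let $n\ge1$ and use the notation of Subsection~\ref{ss52}. By induction on
$n$, the hypothesis of Lemma~\ref{l6} holds. Choose a model all of whose closed
points are good. On each component of its closed fibre choose an open set $U$
and a character $\chi_U\in\Xi(F_U)$. Let $\mathcal P$ be the set of remaining
closed points. By Lemma~\ref{l5}, for each $P\in\mathcal P$ there is
$\chi_P\in\Xi(F_P)$ which agrees on every branch at $P$ with the corresponding
$\chi_U$. By (P2), all these characters are restrictions of a single
$\chi\in X(F)$.

Put $L=F_\chi$. Over each of the fields $F_U$ and $F_P$, the algebra
$D\otimes_FL$ becomes a matrix algebra of degree $\ell$ over the base change of
$L$. So it acquires a module which is free of rank $\ell$ over that base change.
Any two such modules become isomorphic over a field $F_\wp$. By (P2) again, they
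descend to a $D\otimes_FL$-module which is free of rank $\ell$ over $L$. Hence
$L$ splits $D$. Thus $\Xi(F)\ne\emptyset$, and $D$ is cyclic.
\end{proof}

\begin{rem}
(1) Albert's problem over an arbitrary field remains open for $\ell\ge7$.
Theorem~\ref{t1} shows that a counterexample over a Henselian field of equal
characteristic must be the inertial lift of a counterexample over the residue
field.

\smallskip\noindent
(2) Parts (b) and (c) of the proof of Theorem~\ref{t1} also work for a complete
field of characteristic $0$ and residue characteristic $p$, with one exception.
This is the fierce case with $\tau=|p|$, where $\varphi(1)\ne0$. One would then
need $\bar x\in\bar D^\times$ with $\varphi(\bar x^i)=0$ for $1\le i\le p-1$. We
do not know whether such an element always exists.

\smallskip\noindent
(3) The proof of Theorem~\ref{t2} depends on the perfectness of $k_0$ and on
spherical completeness. We do not know whether the chain lemma holds in degree
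$p$ over an arbitrary field of characteristic $p$.
\end{rem}

\end{document}
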